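\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,slashed}
\usepackage[margin=2.5cm]{geometry}

\newcommand{\Vub}{\mbox{$|V_{ub}|$}}
\newcommand{\BXulv}{\mbox{$B \to X_u \ell \nu$}}
\newcommand{\BXsg}{\mbox{$B \to X_s \gamma$}}
\newcommand{\M}{{\cal M}}

\title{Inclusive \Vub\ from an Exact Sum Rule\\ for the Lepton Endpoint Spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We derive an exact sum rule which equates moments of the \BXulv\ lepton
spectrum, together with two scattering terms of known sign, to convergent
integrals of a Euclidean correlator. It gives upper and lower bounds on \Vub\
from the lepton endpoint alone, and these converge geometrically. No shape
function, heavy quark expansion, quark-hadron duality or smearing extrapolation
is used. The Euclidean integrals remain to be computed in lattice QCD.
\end{abstract}

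\section{Introduction}

The side of the unitarity triangle opposite the angle $\beta$ is set by \Vub.
In 2003 the inclusive measurements averaged to
$(4.32\pm0.57)\times10^{-3}$~\cite{muheim}. That error included the
extrapolation beyond the experimental cuts, and an allowance of 5\% for using
the same shape function in \BXsg\ and \BXulv. The inclusive average is now
$(4.06\pm0.16)\times10^{-3}$, about three standard deviations above the
exclusive value $(3.43\pm0.12)\times10^{-3}$~\cite{hflav}. To interpret this
difference one needs an inclusive method whose theoretical error is bounded
rather than estimated. Our aim is to provide one for the simplest observable,
the energy spectrum of the charged lepton.

\section{Status and Methods}

The recent tagged measurement by Belle~II has an experimental error of 4.7\% on
\Vub~\cite{belle2}. The untagged electron spectrum of {\sc BaBar}, whose
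sensitivity comes from energies above 2.1~GeV, reaches 2.6\%~\cite{babar}. With
the calculation of Ref.~\cite{ggou} it gives
$$
\Vub=\left(3.959\pm0.104\,{}^{+0.164}_{-0.154}\,{}^{+0.042}_{-0.079}\right)
\times10^{-3},
$$
where the errors are experimental, shape function and theoretical. Four
calculations applied to these data give values from $3.79$ to
$4.56\times10^{-3}$. The endpoint method is thus limited by theory. Weighted
relations to \BXsg\ remove the leading shape function~\cite{lnp} and, at tree
level, the subleading ones~\cite{lee}, and third-order QCD corrections are
becoming available~\cite{n3lo}. All of these rely on the heavy quark expansion
and on duality.

Lattice QCD can avoid both. An early proposal aimed at the shape function
itself~\cite{aglietti}. Hashimoto related Euclidean integrals to inverse
moments of the hadronic energy at fixed $q^2$ or $\mathbf q^2$~\cite{hashimoto}.
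Measuring these requires the hadronic system to be reconstructed. Rates and
lepton energy moments are now computed with the method of
Ref.~\cite{gh}, which has been applied to $D_s$ and $B_s$
decays~\cite{desantis}. Its kernels contain a step function at $q^2=0$. The
step has to be smeared, and the smearing must then be extrapolated to zero or
applied to the data as well~\cite{smear}.

Here we show that causality removes this step for the lepton spectrum. We work
at lowest order in $G_F$, with massless leptons and without QED. Let $M$ be the
mass of the $\bar B$ meson, which is at rest, and let $v=(1,0,0,0)$,
$n=(1,0,0,1)$ and $J^\mu=\bar u\gamma^\mu P_Lb$. We assume the usual properties
of a local field theory: positive norm, the spectral condition, commutativity of
the currents at spacelike separation, and temperedness of their connected
forward matrix elements. States with two $b$ quarks are taken to be heavier than
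$M_2=10$~GeV, a safe margin below the $\bar B\bar B$ threshold. We set
$$
E_c=\frac{M_2^2-M^2}{2M}\simeq6.8\ {\rm GeV}.
$$

At Euclidean time $\tau$ and position $\mathbf x$, with third component $z$,
let $X=(\tau,i\mathbf x)$, so that $X^2=\tau^2+\mathbf x^2$. Define
\begin{equation}
C(\tau,\mathbf x)=
\frac{{\rm tr}\,[\slashed X\gamma_\mu\slashed n\gamma_\nu P_L]}{2\pi^2X^4}\;
\frac{\langle\bar B|T\,J^{\mu\dagger}(\tau,\mathbf x)J^\nu(0)|\bar B\rangle_c}{2M},
\label{eq:C}
\end{equation}
where $c$ denotes the connected part. The second factor is the correlator
already used in inclusive lattice calculations. For $M/2<E_1<E_c$ we form
\begin{equation}
\M_j(E_1)=\frac1{j!}\int_{-\infty}^\infty d\tau\int d^3x\;
(\tau-iz)^j\,e^{-E_1(\tau-iz)}\,C(\tau,\mathbf x),
\label{eq:M}
\end{equation}
with the spatial integral done first.

Our result is the following sum rule. \emph{There are an odd integer $N$ and a
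non-negative measure $\rho(E)\,dE$, supported on $E\le M/2$ and $E\ge E_c$, such
that}
\begin{equation}
\M_j(E_1)=\int_{-\infty}^{\infty}\frac{\rho(E)\,dE}{(E_1-E)^{j+1}}
\qquad\mbox{\emph{for all} } j\ge N,
\label{eq:sum}
\end{equation}
\emph{and such that the \BXulv\ lepton spectrum is}
\begin{equation}
\frac{d\Gamma}{dE}=\frac{4G_F^2|V_{ub}|^2}{\pi}\,E^2\rho(E),
\qquad 0<E\le M/2 .
\label{eq:spec}
\end{equation}
The parts of $\rho$ at $E<0$ and $E\ge E_c$ describe lepton scattering on the
meson. Only their sign will be needed. The usual high-energy behaviour of the
scattering amplitude gives $N=3$.

Sections 3 and 4 prove the sum rule, and Section 5 turns it into bounds on
\Vub. The proof adapts the dispersion relation for forward Compton scattering,
including the device of starting from spacelike momenta~\cite{ggt}. The closest
use of a zero-virtuality dispersion relation on the lattice is Meyer's, for the
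thermal photon rate~\cite{meyer}. Exponentially weighted Euclidean integrals go
back to Ji and Jung~\cite{jijung}. We treat the neutrino as part of the
intermediate state, as in early expansions of the lepton spectrum~\cite{bsuv}.
To our knowledge Eq.~(\ref{eq:sum}) is new.

\section{Lepton Scattering Amplitude}

The interaction is $2\sqrt2\,G_FV_{ub}\,\bar\ell\,O+{\rm h.c.}$, where
$O=J^\mu\gamma_\mu P_L\nu$ is a local fermionic operator. With $\ell$ now
denoting a four-momentum, consider
\begin{equation}
A^\alpha(x)=\frac{\gamma^\alpha_{ab}}{2M}
\langle\bar B|\{\bar O_a(x),O_b(0)\}|\bar B\rangle_c,\qquad
\varrho^\alpha(\ell)=\frac1{2\pi}\int d^4x\,e^{-i\ell\cdot x}A^\alpha(x).
\end{equation}
In the ordering $\bar OO$ the intermediate states have momentum $Mv-\ell$, which
must lie in the forward cone. In the ordering $O\bar O$ they have momentum
$Mv+\ell$ and contain two $b$ quarks. The subtracted disconnected terms obey the
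same support conditions, and they vanish for $\ell^2\le0$.

For $\ell^2\le0$ and $\omega=\ell^0$ we therefore have two properties. First,
$$
(Mv-\ell)^2\ge0\ \Rightarrow\ \omega\le M/2,\qquad
(Mv+\ell)^2\ge M_2^2\ \Rightarrow\ \omega\ge E_c ,
$$
so $\varrho^\alpha$ vanishes for $M/2<\omega<E_c$. Second,
$u\cdot\varrho\ge0$ for every future-directed timelike or null vector $u$.
Indeed $\gamma^0\slashed u$ is a positive semi-definite matrix, so each ordering
is a sum of squares. At $\ell=En$ with $0<E\le M/2$, the golden rule gives
$$
d\Gamma=8G_F^2|V_{ub}|^2\,\frac{d^3\ell}{(2\pi)^32E}\;2\pi\,\ell\cdot\varrho ,
$$
which is Eq.~(\ref{eq:spec}) with $\rho(E)=n\cdot\varrho(En)$.

By causality $A^\alpha$ vanishes outside the light cone. We split it in a
rotationally covariant way into parts $A^\alpha_\pm$ supported in the future and
past cones, and define
$$
F^\alpha(\ell)=\mp i\int d^4x\,e^{-i\ell\cdot x}A^\alpha_\mp(x)
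$$
for $\pm\,{\rm Im}\,\ell$ in the open forward cone. The split is ambiguous only
at $x=0$, which changes $F^\alpha$ by a polynomial. We use two standard
facts~\cite{sw}. The Laplace transform of a tempered distribution supported in
a cone is analytic in the dual tube, tends to the Fourier transform on the
boundary, and obeys
\begin{equation}
|F^\alpha(\ell)|\le c\,(1+|\ell|)^a(1+d^{-b}),\qquad
d=|{\rm Im}\,\ell^0|-|{\rm Im}\,\boldsymbol\ell| ,
\label{eq:tube}
\end{equation}
for some constants $a,b,c$. Also, by the edge-of-the-wedge theorem, the two
branches continue each other through any real open set on which their boundary
values agree. Those boundary values differ by $-2\pi i\varrho^\alpha$. Hence
$F^\alpha$ is analytic near $E_1n$, and
$$
G(E)=n\cdot F(En)
$$
is analytic near every $E_1$ in the gap $(M/2,E_c)$.

For complex $E$ the momentum $En$ lies on the boundary of the tube, so we
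approach it from spacelike momenta. For $\mu>0$ let
$$
\ell=(\omega,0,0,k),\qquad k^2=\omega^2+\mu^2,\qquad
G_\mu(\omega)=F^0(\ell)-\frac\omega k\,F^3(\ell).
$$
Rotational covariance makes $F^0$ even and $F^3$ odd in $k$, so $G_\mu$ depends
only on $k^2$. Writing $\omega=\mu\sinh(s+i\theta)$ and
$k=\mu\cosh(s+i\theta)$ gives $|{\rm Im}\,k|=|\tanh s|\,|{\rm Im}\,\omega|$.
Therefore
$$
d\ \ge\ \frac{|{\rm Im}\,\omega|}{2\cosh^2s}\ \ge\
\frac{|{\rm Im}\,\omega|}{2\,(1+|\omega|^2/\mu^2)} .
$$
Thus $G_\mu$ is analytic off the real axis. By Eq.~(\ref{eq:tube}) it is bounded
by powers of $|\omega|$ and $1/|{\rm Im}\,\omega|$, with exponents that do not
depend on $\mu$.

Its discontinuity is $-2\pi i\,u\cdot\varrho$, where $u=(1,0,0,\omega/k)$ is
timelike. To make the restriction of $\varrho^\alpha$ to this curve well
defined, we average over $\epsilon<\mu<2\epsilon$ with a smooth non-negative
weight. Call the averages of $G_\mu$ and $u\cdot\varrho$ respectively
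$G_\epsilon$ and $\rho_\epsilon$. Then $\rho_\epsilon$ is a non-negative measure
which vanishes in the gap. The function $G_\epsilon$ differs from the subtracted
Cauchy integral of $\rho_\epsilon$ by an entire, polynomially bounded function,
that is, by a polynomial. Differentiation removes the polynomial and the
subtractions, and leaves
\begin{equation}
\frac{(-1)^j}{j!}\,G_\epsilon^{(j)}(E_1)=
\int\frac{\rho_\epsilon(E)\,dE}{(E_1-E)^{j+1}},\qquad j\ge N_0 .
\label{eq:eps}
\end{equation}
Here $N_0$ is independent of $\epsilon$ and may be taken odd.

Positivity now allows the limit $\epsilon\to0$. The left side of
Eq.~(\ref{eq:eps}) converges because $F^\alpha$ is analytic near $E_1n$. The
variable $w=1/(E_1-E)$ maps the support of $\rho_\epsilon$ into a fixed compact
interval. On this interval the non-negative measures
$w^{N_0+1}\rho_\epsilon\,dE$ have convergent moments of all orders, and so they
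converge weakly. The limit may have an atom at $w=0$, but this affects only
$j=N_0$. Away from $w=0$ it defines a non-negative measure $\rho$, the limit of
$\rho_\epsilon$, with
\begin{equation}
\frac{(-1)^j}{j!}\,G^{(j)}(E_1)=\int\frac{\rho(E)\,dE}{(E_1-E)^{j+1}},
\qquad j>N_0 .
\label{eq:disp}
\end{equation}

It remains to identify $\rho$ in the decay region. For $\omega>0$ we have
$u\to n$. There $\varrho^\alpha$ is the hadronic tensor folded with the neutrino
phase space. After integration with a test function in $\omega$, only a compact
range of hadronic momenta contributes, and the phase space kernel is bounded and
converges as $\mu\to0$. By dominated convergence
$\rho(E)=n\cdot\varrho(En)$, which is the physical spectrum.

The general assumptions give a finite number of subtractions, but not its value.
If $\rho$ grows more slowly than $|E|^{3-\delta}$ for some $\delta>0$, and $G$
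does so along the imaginary axis, Eq.~(\ref{eq:disp}) holds for all $j\ge3$. The
expected growth is that of a Fermi cross section, linear up to logarithms. This
expectation is used only when we set $N=3$.

\section{Euclidean Correlator}

We next show that the left side of Eq.~(\ref{eq:disp}) is $\M_j$. The neutrino
is free, and its Euclidean propagator is $\slashed X/(2\pi^2X^4)$.
Equation~(\ref{eq:C}) is therefore the Euclidean correlator
$\langle\bar B|T\,\bar O\,\slashed n\,O|\bar B\rangle_c/2M$.

At fixed $\boldsymbol\ell$, the two orderings in $\varrho^\alpha$ occupy the
ranges
$$
I_1:\ \omega\le M-|\boldsymbol\ell|,\qquad
I_2:\ \omega\ge\sqrt{M_2^2+\boldsymbol\ell^2}-M .
$$
Inserting a complete set of states gives
\begin{equation}
\int d^3x\,e^{i\boldsymbol\ell\cdot\mathbf x}\,C(\tau,\mathbf x)=
\left[\theta(\tau)\int_{I_1}-\,\theta(-\tau)\int_{I_2}\right]
d\omega\;e^{\omega\tau}\,n\cdot\varrho(\omega,\boldsymbol\ell).
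\label{eq:laplace}
\end{equation}
A factor $(\tau-iz)^j$ on the left replaces $n\cdot\varrho$ on the right by
$(-n\cdot\partial_\ell)^j\,n\cdot\varrho$, which has the same support.

For $|\boldsymbol\ell|=E_1$, the energy $E_1$ lies between $I_1$ and $I_2$
exactly when $M/2<E_1<E_c$. The $\tau$ integral in Eq.~(\ref{eq:M}) therefore
converges exponentially at both ends. At large positive $\tau$ the integrand
falls at least as $e^{-(2E_1-M)\tau}$, up to powers of $\tau$. It converges at
the origin once $j$ is large enough. In QCD the connected current correlator
behaves as $|x|^{-3}$ up to logarithms, so $C\sim|x|^{-6}$ and $j\ge3$ suffices.

Now multiply the weighted form of Eq.~(\ref{eq:laplace}) by $e^{-\ell^0\tau}$
and integrate over $\tau$. The result is a Cauchy integral in $\ell^0$, possibly
subtracted, with the same discontinuity as
$(-n\cdot\partial_\ell)^j\,n\cdot F$. The two functions thus differ by a
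polynomial in $\ell^0$. Both vanish as ${\rm Im}\,\ell^0\to\infty$. For the
Euclidean integral this is the Riemann--Lebesgue lemma. For $F$, the limit
probes $(n\cdot x)^jA_-(x)$ at $|\mathbf x|\le|t|\to0$, where the same factor
removes the singularity. The polynomial is therefore zero.

Setting $\ell=E_1n$ gives $\M_j=(-1)^jG^{(j)}(E_1)/j!$. With $N>N_0$ odd and
large enough for convergence at the origin, this proves Eq.~(\ref{eq:sum}).

A free quark of mass $m$ checks the signs and the normalisation. In this case
Eq.~(\ref{eq:C}) becomes
$$
C=\frac{\tau\,(\tau-iz)\,e^{m\tau}}{\pi^4X^8}.
$$
Up to a polynomial in $Q$, the Fourier transform of $X^{-8}$ is
$$
\int d\tau\,d^3x\;\frac{e^{Q\cdot X}}{X^8}=
-\frac{\pi^2}{192}\,(Q^2)^2\ln(-Q^2).
$$
We apply $\pi^{-4}(v\cdot\partial_Q)(n\cdot\partial_Q)$ and put $Q=mv-En$. Up to
a polynomial in $E$ this gives
$$
G(E)=-\rho_0(E)\ln(E-m/2),\qquad \rho_0(E)=\frac{m\,(3m-4E)}{48\pi^2}.
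$$
Its derivatives satisfy Eq.~(\ref{eq:disp}) with $\rho=\rho_0\,\theta(m/2-E)$.
Equation~(\ref{eq:spec}) then yields
$d\Gamma/dE=G_F^2|V_{ub}|^2mE^2(3m-4E)/12\pi^3$, the known muon decay spectrum.

\section{Lepton Endpoint Spectrum}

Suppose that the spectrum is measured above an energy $E_0$, and put
$$
y=\frac{E_1-E_0}{E_1-E},\qquad y_c=\frac{E_1-E_0}{E_c-E_1},\qquad
d\sigma=y^{N+1}\rho(E)\,dE .
$$
The measure $\sigma$ is non-negative because $N$ is odd. The measured leptons
have $y\ge1$. Everything that is not measured, namely the softer leptons and
both scattering regions, lies in the interval $U=[-y_c,1]$.

For a polynomial $P(y)=\sum_kp_ky^k$ we define a Euclidean number $L$ and an
experimental number $D$,
\begin{align}
L[P]&=\sum_kp_k\,(E_1-E_0)^{N+1+k}\,\M_{N+k}(E_1),\\
D[P]&=\frac{\pi}{4G_F^2\tau_B}\int_{E_0}^{M/2}dE\;
\frac{y^{N+1}P(y)}{E^2}\,\frac{d{\cal B}}{dE},
\end{align}
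where ${\cal B}$ is the \BXulv\ branching ratio and $\tau_B$ is the lifetime.
Equations (\ref{eq:sum}) and (\ref{eq:spec}) give
\begin{equation}
L[P]=\frac{D[P]}{|V_{ub}|^2}+\int_UP\,d\sigma .
\label{eq:LD}
\end{equation}
Choose $P_+\ge0$ and $P_-\le0$ on $U$, with $L[P_\pm]>0$. The last term then has
a known sign, and
\begin{equation}
\frac{D[P_+]}{L[P_+]}\ \le\ |V_{ub}|^2\ \le\ \frac{D[P_-]}{L[P_-]} .
\label{eq:bounds}
\end{equation}
Bounding by polynomials of fixed sign is the classical method of Chebyshev and
Markov, which has recently been applied to lattice spectral
functions~\cite{moments}. The sum rule makes it available for the lepton
spectrum.

The bounds converge geometrically. Let $\xi=(2y-1+y_c)/(1+y_c)$, which maps $U$
onto $[-1,1]$, and take $P_\pm=T_K(\xi)\pm1$ with $T_K$ the Chebyshev polynomial
of degree $K$. Define
$$
r_\pm=\Big|\int_UP_\pm\,d\sigma\Big|,\qquad
s_K=\int_{y\ge1}\big(T_K(\xi)-1\big)\,d\sigma ,
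$$
so that $r_++r_-=2\sigma(U)$. Suppose that $s_K>2\sigma(U)$. By
Eq.~(\ref{eq:LD}) the upper bound equals $|V_{ub}|^2/(1-r_-/s_K)$, and the lower
bound is at least $|V_{ub}|^2/(1+r_+/s_K)$. Hence
\begin{equation}
\frac{\mbox{lower bound}}{\mbox{upper bound}}\ \ge\ 1-\frac{2\sigma(U)}{s_K}.
\end{equation}
Let $E_*>E_0$ be any energy above which decays occur, and let $\xi_*$ be the
corresponding value of $\xi$. Then
$$
s_K\ \ge\ \sigma([E_*,M/2])\,\big(\tfrac12R^K-1\big),\qquad
R=\xi_*+\sqrt{\xi_*^2-1}>1 .
$$
The width of the interval thus falls at least as $R^{-K}$. For $E_0=2.1$,
$E_*=2.4$ and $E_1=3$~GeV one finds $R=3.3$.

Other weights can be used. Let $h(E)$ be continuous on $E\le M/2$, and zero for
$E\le0$ and $E\ge E_c$. By the Weierstrass theorem there is a polynomial $p$
within any $\delta$ of $h/y^{N+1}$ on $U$ and the measured range. Then
$$
L[p-\delta]\ \le\ \int h\,\rho\,dE\ \le\ L[p+\delta],
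$$
and the two sides differ by $2\delta L[1]$. If $h$ vanishes below $E_0$, the
polynomials $p\pm\delta$ can serve as $P_\pm$, so the event weights can be made
as flat as the experiment requires. The choice $h=E^2\theta(E)$ shows that the
$\M_j$ determine the total width. Enclosing a step between two continuous
functions shows that they also determine the fraction $f_u$ of leptons above a
cut, provided $\rho$ has no atom at the cut.

The motion of the $B$ mesons at the $\Upsilon(4S)$ need not be unfolded. It
multiplies the lepton energy by $\lambda=\gamma(1+\beta\cos\vartheta)$, with
$\cos\vartheta$ uniformly distributed. Equation~(\ref{eq:spec}) then holds in
the $\Upsilon(4S)$ frame with the non-negative density
$\langle\lambda^{-3}\rho(E/\lambda)\rangle$. Its moments are
$\langle\lambda^{-j-3}\M_j(E_1/\lambda)\rangle$, and its gap runs from
$\gamma(1+\beta)M/2$ to $\gamma(1-\beta)E_c$. The bounds apply with these
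replacements.

To illustrate their size we take a trial spectrum, in GeV units and with
arbitrary normalisation,
$$
\rho=6.9-2E\quad(E\le2),\qquad
\rho=\tfrac{29}{6}\,(2.6-E)\quad(2\le E\le2.6),
$$
and $\rho=0$ above 2.6. This is the free quark shape joined to a linear
fall-off. It gives $f_u=0.144$ above 2.2~GeV and $0.086$ above 2.3~GeV,
compatible with the CLEO values $0.130\pm0.028$ and $0.074\pm0.017$ quoted in
Ref.~\cite{muheim}. We use $N=3$, $E_1=3$ and
$$
P_+=(y+0.3)\,(y-0.75)^2,\qquad P_-=(y-1)\,(y-0.5)^2 .
$$
These have the required signs for $E_0\ge2$, since then $y_c<0.3$. Only four
moments are needed, and all the integrals are elementary:
$$
(\M_3,\M_4,\M_5,\M_6)=(4.5625,\ 6.0573,\ 9.2984,\ 15.6391).
$$
For $E_0=2.1$ the measured region contributes $(2.9352,\ 4.8201,\ 8.2532,\
14.7028)$ to these. Omitting the common factor $0.9^4$, the measured and
unmeasured parts of $L[P_+]$ are $3.680$ and $+0.0665$. Those of $L[P_-]$ are
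$2.037$ and $-0.0256$. The resulting bounds are listed in
Table~\ref{tab:bounds}.

\begin{table}[htb]
\centering
\begin{tabular}{ccccc}
\hline
$E_0$ (GeV) & lower bound & upper bound & $A_+$ & $A_-$\\
\hline
2.0 & 0.995 & 1.003 & 4.8 & 12\\
2.1 & 0.991 & 1.006 & 5.8 & 17\\
2.2 & 0.981 & 1.016 & 7.5 & 27\\
2.3 & 0.952 & 1.048 & 11  & 51\\
\hline
\end{tabular}
\caption{Bounds on \Vub, divided by its true value, for the trial spectrum and
four exact moments. $A_\pm$ is the sum of the absolute values of the terms in
$L[P_\pm]$, divided by $L[P_\pm]$.}
\label{tab:bounds}
\end{table}

For a cut at 2.1~GeV the interval extends from $-0.9\%$ to $+0.6\%$. Its width
depends on the spectrum, but its validity does not. About half of $D[P_\pm]$
comes from above 2.5~GeV, and without that part the interval would be twice as
wide. Precise data close to the endpoint are therefore needed, or else flatter
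weights of higher degree.

Errors on the moments must be added. To first order, a relative error $\eta$ on
each moment shifts a bound on \Vub\ by at most $A_\pm\eta/2$. For $E_0=2.1$~GeV
and $\eta=0.2\%$ this is 0.6\% for the lower bound and 1.7\% for the upper one.
An error in the common normalisation is not amplified.

\section{Summary and Conclusions}

The inclusive lepton spectrum is part of the non-negative spectral density of a
forward amplitude at zero lepton virtuality. Above the endpoint this amplitude
is given by a convergent Euclidean integral. The resulting sum rule,
Eq.~(\ref{eq:sum}), holds to all orders in $\alpha_s$ and $1/m_b$. It includes
Fermi motion, resonances and weak annihilation without separate treatment.

The bounds of Eq.~(\ref{eq:bounds}) replace the extrapolation in the endpoint
method, whose shape function error is about 4\% at present, by an interval
computed from the data and the correlator. The assumption that \BXsg\ and
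\BXulv\ share a shape function is no longer needed. In contrast to existing
lattice methods, each bound uses finitely many integrals, requires no smearing
limit, and needs only the energy of the charged lepton from experiment.

We do not obtain a new value of \Vub, because the moments $\M_j$ have not been
computed. The calculation is demanding, as it combines the physical $b$ quark
mass with momenta near 3~GeV. Electroweak and QED corrections must also be
applied, as in present analyses. The derivation carries over to $D_s$ decays,
where the gap begins near 1~GeV, and the sum rule could be tested there first.

\end{document}
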